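\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{\mathbb Z}
\def\OO{\mathbb O}
\def\ot{\otimes}
\def\lra{\longrightarrow}
\def\mc{\mathcal}
\def\HOM{\mathrm{HOM}}
\def\Hom{\mathrm{Hom}}
\def\Id{\mathrm{Id}}
\def\Tr{\mathrm{Tr}}
\def\Th{\Theta}
\def\stab{H\mbox{-}\underline{\mathrm{gmod}}}
\def\bj{\mathbf j}
\def\bk{\mathbf k}

\title{{\bf Hecke Algebras as Hopfological Grothendieck Rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Elias and Qi that the $p$-DG Hecke category of the
symmetric group $S_n$ categorifies the Hecke algebra at a prime root of unity.
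The proof exhibits a full exceptional sequence of $n!$ Bott--Samelson
bimodules. It applies to all $n$ and all $p$, and it extends the statement from
primes to prime powers.
\end{abstract}

\tableofcontents

\section{Introduction}

In most categorifications the parameter $q$ records a grading shift, and so it
satisfies no polynomial equation. The quantum invariants of three-manifolds,
whose categorification was proposed by Crane and Frenkel \cite{CF}, require
$q$ to be a root of unity. Khovanov \cite{Kh} found a way to impose the missing
equation. One lets a finite dimensional graded Hopf algebra $H$ act on an
algebra, and declares the modules of the form $M\ot H$ to be zero. The graded
dimension of $H$ then vanishes in the Grothendieck group. Qi \cite{Qi} developed
the homological theory of this construction, including its morphism spaces,
cofibrant modules and compact derived categories. The basic case is
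$H=\Bbbk[\partial]/(\partial^p)$ in characteristic $p$, where one speaks of
$p$-DG algebras. It has led to categorifications of several forms of quantum
$\mathfrak{sl}_2$ at a prime root of unity \cite{KQ,EQ1,EQ2}.

The Hecke algebra of the symmetric group $S_n$ is a natural next case. For
generic $q$ it is categorified by Soergel bimodules \cite{So}, or equivalently
by the diagrammatic Hecke category \cite{EK,EW}. Elias and Qi \cite{EQ3}
equipped this category with a $p$-differential and showed that the defining
relations of the Hecke algebra hold in its $p$-DG Grothendieck group. They
conjectured that this group \emph{is} the Hecke algebra at a root of unity. To
our knowledge the conjecture has remained open.

The difficulty is that the compact derived category contains all direct
summands of iterated cones, and one must show that these produce no new
classes. The method of \cite{KQ,EQ1,EQ2} is to decompose the generating objects
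compatibly with the differential, by so-called fantastic filtrations, and to
reduce to positively graded algebras. (See \cite{Qi2} for a recent study of the
positively graded setting.) For the Hecke category this method meets an
obstacle found in \cite{EQ3}: there is a Bott--Samelson bimodule for $S_8$ which
decomposes in every odd characteristic but has no nontrivial fantastic
filtration.

In this paper we prove the conjecture without decomposing bimodules into
indecomposables. We use the idea from \cite{Qi} that morphisms between
hopfological modules form an $H$-module, and that the triangulated categories
only see its stable class. Although morphism spaces in the Hecke category are
infinite dimensional, many of them turn out to be free over $H$. Every
permutation has exactly one reduced expression of the form
\[
(s_{j_n}s_{j_n+1}\cdots s_{n-1})(s_{j_{n-1}}\cdots s_{n-2})\cdots
(s_{j_2}\cdots s_1),\qquad 1\le j_m\le m,
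\]
where a bracket with $j_m=m$ is empty. We show that the Bott--Samelson bimodules
of these $n!$ words, in lexicographic order, form a full exceptional sequence
over the stable category of $H$. Such a sequence leaves no room for new direct
summands.

The argument works equally well for the Hopf algebra $H$ spanned by the divided
powers $\partial^{(j)}$, $0\le j<N$, where $N$ is any power of $p$. Writing
$\mc H_n$ for the Hecke category and $\mathbf H_n$ for the generic Hecke
algebra, we obtain an isomorphism of rings (Theorem \ref{thm-main})
\[
K_0(\mc D^c(\mc H_n,H))\ \cong\
\mathbf H_n\big/(1+q^2+\cdots+q^{2(N-1)}).
\]
The conjecture of Elias and Qi is the case $N=p$. We deduce that every finitely
generated hopfological module over $\mc H_n$ is compact (Corollary
\ref{cor-compact}), and that the isomorphism is compatible with Soergel's
character map (Corollary \ref{cor-character}).

Here is an outline of the contents. Section 2 recalls what we need from
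hopfological algebra and adapts the exceptional sequences of \cite{BK} to it.
Section 3 constructs the action of $H$ on the Hecke category and lifts the Hecke
relations; for $N=p$ these results are due to Elias and Qi. Section 4 contains
the main new step, a formula for partial traces (Lemma \ref{lemma-slide}).
Section 5 proves the theorem. Two of our tools come from link homology. Twisted
actions of the derivation $\sum x_i^2\,\partial/\partial x_i$ on Soergel
bimodules appear in Khovanov--Rozansky \cite{KR} and, in the $p$-DG setting, in
Qi--Sussan \cite{QS}. Partial traces are used in \cite{GHMN} together with
semiorthogonal decompositions of the ordinary homotopy category of Soergel
bimodules. We also mention that actions of larger Hopf algebras on nilHecke
algebras were studied by Beliakova and Cooper \cite{BC}.

Three limits of the result should be made clear. The differential of \cite{EQ3}
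also exists in affine type $A$, which we do not treat. Elias and Qi further
expect a basis of the Grothendieck group analogous to the Kazhdan--Lusztig and
$p$-canonical bases; ours is a monomial basis, and we make no claim about
theirs. Finally, when $N>p$ our ground ring has the cyclotomic integers of order
$N$ only as a quotient.

\section{Hopfological modules}

In this section we fix the Hopf algebra, collect the results of \cite{Kh,Qi}
that will be used, and prove a general lemma on Grothendieck groups.

\subsection{The Hopf algebra}

Let $\Bbbk$ be a field of characteristic $p>0$, and let $N>1$ be a power of $p$.
All modules are $\Z$-graded. We write $M\{r\}$ for $M$ with its grading shifted
up by $r$, and $\HOM$ for the graded space spanned by the homogeneous maps of
all degrees. An undecorated tensor product is taken over $\Bbbk$.

Let $H$ be the Hopf algebra dual to $\Bbbk[t]/(t^N)$, where $t$ is primitive of
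degree $-2$. It has a basis $\partial^{(j)}$, $0\le j<N$, dual to the powers of
$t$, with $\deg\partial^{(j)}=2j$. It is commutative, cocommutative and local,
and $\Lambda=\partial^{(N-1)}$ is an integral. If $N=p$, then
$H=\Bbbk[\partial]/(\partial^p)$ with $\partial=\partial^{(1)}$.

We describe an action of $H$ on $M$ by the operator
\[
g=g_t=\sum_{j=0}^{N-1}t^j\partial^{(j)}
\qquad\text{on }M\ot\Bbbk[t]/(t^N).
\]
The module axioms say that $g_0=\Id$ and $g_sg_t=g_{s+t}$. On a tensor product
$g$ acts diagonally, and on a space of maps it acts by $f\mapsto gfg^{-1}$.

Let $\stab$ be the stable category of graded $H$-modules. A module is zero in
$\stab$ exactly when it is free. Let $\mc S\subset\stab$ be the full subcategory
of finite dimensional modules. It is idempotent complete, because idempotents
lift along surjections of finite dimensional algebras. Since $H$ is local,
\[
K_0(\mc S)=\OO_N:=\Z[q,q^{-1}]/(1+q^2+\cdots+q^{2(N-1)}),\qquad q=[\Bbbk\{1\}].
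\]
We call an $H$-module \emph{stably finite} if it is isomorphic in $\stab$ to an
object of $\mc S$.

\subsection{Homotopy and derived categories}

Let $A$ be a graded $H$-module algebra. As in \cite[Remark 6.14]{Qi}, we also
allow $A$ to be a small category with $H$ acting on its morphism spaces. A
\emph{hopfological module} is an $A$-module with a compatible $H$-action. The
homotopy category $\mc C(A,H)$ is obtained by factoring out the maps that pass
through a module $M\ot H$. The derived category $\mc D(A,H)$ is obtained from it
by inverting the maps that become isomorphisms in $\stab$. Both are
triangulated, and the shift $T$ and its inverse are given by tensoring with
finite dimensional $H$-modules. We will use three facts.

\begin{enumerate}
\item[(Q1)] A short exact sequence of hopfological modules that splits over $A$
gives a distinguished triangle in $\mc C(A,H)$, and up to isomorphism all
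distinguished triangles arise in this way \cite[Lemma 4.3]{Qi}.
\item[(Q2)] The null-homotopic maps are those of the form $\Lambda\cdot f$ with
$f$ linear over $A$, and
\[
\Hom_{\mc C(A,H)}(M,M')=\Hom_{\stab}(\Bbbk,\HOM_A(M,M'))
\]
\cite[Lemma 5.4, Proposition 5.10]{Qi}.
\item[(Q3)] If $P$ is a representable module and $V$ is an $H$-module, then
morphisms out of $P\ot V$ are the same in $\mc C(A,H)$ and in $\mc D(A,H)$. The
grading shifts of the representable modules are compact generators of
$\mc D(A,H)$. The category $\mc D^c(A,H)$ of compact objects is the smallest
strictly full triangulated subcategory that contains them and is closed under
direct summands \cite[Corollary 6.10, Proposition 7.6, Corollary 7.15]{Qi}.
\end{enumerate}

We write $M\simeq M'$ for an isomorphism in a homotopy category, in particular
in $\stab=\mc C(\Bbbk,H)$. Note that $M\ot F\simeq0$ for every free $H$-module
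$F$. The functors used below (tensor products, partial traces and $\HOM$) are
additive functors of the underlying modules, are $H$-linear on $\HOM$ spaces,
and commute with $-\ot V$ for finite dimensional $V$. By (Q1) and (Q2) they
induce exact functors of homotopy categories.

\subsection{Exceptional sequences}

Given a family of hopfological modules, we call the smallest strictly full
triangulated subcategory of $\mc C(A,H)$ containing their grading shifts the
\emph{hull} of the family. Direct summands are not added. A hull is closed
under $-\ot V$ for $V\in\mc S$, since $V$ is an iterated extension of shifts of
$\Bbbk$.

\begin{defn}
A sequence $E_1,\dots,E_r$ of hopfological modules is \emph{exceptional} if
\[
\HOM_A(E_a,E_a)\simeq\Bbbk\quad\text{for all }a,\qquad
\HOM_A(E_a,E_b)\simeq0\quad\text{for }a<b.
\]
\end{defn}

\begin{lemma}\label{lemma-exceptional}
The hull $\mc T$ of an exceptional sequence $E_1,\dots,E_r$ is idempotent
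complete, and $K_0(\mc T)$ is a free $\OO_N$-module with basis
$[E_1],\dots,[E_r]$.
\end{lemma}

\begin{proof}
By (Q2), the endomorphism ring of $E_a$ in $\mc C(A,H)$ is one dimensional. Its
identity is therefore nonzero, so the unit map $\Bbbk\to\HOM_A(E_a,E_a)$ is a
stable isomorphism. For $V,W\in\mc S$ we have
\[
\Hom_{\mc C(A,H)}(E_a\ot V,E_b\ot W)=\Hom_{\stab}(V,\HOM_A(E_a,E_b)\ot W).
\]
Hence $V\mapsto E_a\ot V$ is an equivalence from $\mc S$ onto the hull $\mc S_a$
of $E_a$, and $\Hom(\mc S_a,\mc S_b)=0$ for $a<b$.

We argue by induction on $r$. Let $\mc T'$ be the hull of $E_2,\dots,E_r$, so
that $\Hom(\mc S_1,\mc T')=0$. These two subcategories form a semiorthogonal
decomposition of $\mc T$ \cite{BK}: every $X\in\mc T$ lies in a distinguished
triangle
\[
X_1\stackrel{\iota}{\lra}X\stackrel{\pi}{\lra}X_2
\stackrel{\delta}{\lra}TX_1,\qquad X_1\in\mc S_1,\ X_2\in\mc T',
\]
and $X\mapsto X_1$, $X\mapsto X_2$ are exact functors. Thus
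$K_0(\mc T)=K_0(\mc S_1)\oplus K_0(\mc T')$.

An idempotent $e$ of $X$ induces idempotents $e_1,e_2$ of $X_1,X_2$ compatible
with $\delta$. These split, so $\delta$ is a direct sum of two maps. The triangle
is then isomorphic to the direct sum of the triangles on these two maps. This
gives an idempotent $e'$ of $X$ which splits in $\mc T$ and also induces
$e_1,e_2$. The difference $f=e-e'$ satisfies $f\iota=0$ and $\pi f=0$. So we can
write $f=\alpha\pi=\iota\beta$, and $f^2=\alpha\pi\iota\beta=0$. It follows that
$u=ee'+(1-e)(1-e')$ is invertible, with inverse $e'e+(1-e')(1-e)$. Since
$eu=ue'$, the idempotent $e$ splits in $\mc T$.
\end{proof}

\subsection{Examples}\label{sec-polynomials}

Let $R_n=\Bbbk[x_1,\dots,x_n]$ with $\deg x_i=2$. It is an $H$-module algebra
under
\[
g(x_i)=\frac{x_i}{1-tx_i}.
\]
In particular $\partial(x_i)=x_i^2$. The action commutes with $S_n$ and fixes
each $x_i^N$. We will often use the identity
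\begin{equation}\label{eq-difference}
\frac{x}{1-tx}-\frac{y}{1-ty}=\frac{x-y}{(1-tx)(1-ty)}.
\end{equation}

Let $F=\Bbbk[x]w$ be the rank one hopfological $\Bbbk[x]$-module with $\deg w=0$
and $g(w)=(1-tx)^{-1}w$. Then $\partial^{(j)}(x^{Nl}w)=x^{Nl+j}w$ for
$0\le j<N$. Hence
\begin{equation}\label{eq-F}
F\text{ is a free $H$-module},\qquad
\Bbbk[x]=\Bbbk\oplus x\Bbbk[x]\cong\Bbbk\oplus F\{2\}.
\end{equation}
For $N=p$ this observation is used in \cite{KQ}. From now on $F$ always denotes
this module.

\begin{lemma}\label{lemma-stably-finite}
Every finitely generated hopfological $R_n$-module $M$ is stably finite.
\end{lemma}

\begin{proof}
We use induction on the number of indices $i$ with $x_i^NM\ne0$. If there is
none, then $M$ is finite dimensional. Otherwise choose one, and let
$f:M\{2N\}\to M$ be multiplication by $x_i^N$. The kernel and cokernel of $f$ are
stably finite by induction, hence so is its cone. Since
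$x_i^N=\Lambda\cdot x_i$, the map $f$ is zero in $\stab$ by (Q2). So $M$ is a
direct summand of the cone in $\stab$, and we conclude because $\mc S$ is
idempotent complete.
\end{proof}

\section{The Hecke category}

In this section we realize the differential of Elias and Qi, together with its
divided powers, on bimodules. We write $R=R_n$. Unless we speak of underlying
bimodules, a \emph{bimodule} is a hopfological $R\ot R$-module, and isomorphisms
respect the $H$-action. Tensor products over $R$ are written by juxtaposition.
An undecorated $\HOM$ is the $H$-module of maps of underlying bimodules.

\subsection{Twists and duals}

Let $L_a=Rv$ be the regular bimodule with the twisted action
\[
g(v)=(1-tx_a)v,\qquad \deg v=0.
\]
This is an action because $g_s(1-tx_a)\cdot(1-sx_a)=1-(s+t)x_a$. The $L_a$ are
invertible and commute with one another. The bimodule $L_a^{\pm1}M$ is $M$ with
$g$ multiplied on the left by $(1-tx_a)^{\pm1}$, and similarly for
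$ML_a^{\pm1}$ on the right.

For an interval $I\subset\{1,\dots,n\}$, let $R^I$ be the ring of polynomials
symmetric in the $x_a$ with $a\in I$. Put $\ell=|I|(|I|-1)/2$ and
\[
\Th_I=R\ot_{R^I}R\{-\ell\},\qquad L_I=\prod_{a\in I}L_a,
\]
where $H$ acts diagonally on $\Th_I$. For $I=\{i,i+1\}$ we write $R^{s_i}$ and
$\Th_i$. Since elements of $R^I$ pass through the tensor sign,
\begin{equation}\label{eq-commute}
L_I\Th_I\cong\Th_IL_I,\qquad L_a\Th_I\cong\Th_IL_a\quad(a\notin I).
\end{equation}

If a bimodule $M$ is free of finite rank as a left module, let $M^\vee$ be the
space of left $R$-linear maps $M\to R$, with $(f\phi f')(m)=\phi(mf)f'$. Then
$M^\vee Y$ is the space of left $R$-linear maps $M\to Y$. The usual isomorphisms
\begin{equation}\label{eq-adjoint}
(MM')^\vee\cong M'^\vee M^\vee,\qquad \HOM(MX,Y)\cong\HOM(X,M^\vee Y)
\end{equation}
commute with $g$. Clearly $L_a^\vee\cong L_a^{-1}$.

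\begin{lemma}\label{lemma-dual}
We have $\Th_I^\vee\cong L_I^{|I|-1}\Th_I$.
\end{lemma}

\begin{proof}
The ring $R$ is free over $R^I$, and $\HOM_{R^I}(R,R^I)$ is a free $R$-module of
rank one on the Demazure operator $D_I$, of degree $-2\ell$ \cite{De}. This
operator antisymmetrizes in the variables indexed by $I$ and then divides by
$\prod(x_a-x_b)$, the product being over $a<b$ in $I$. By \eqref{eq-difference},
\begin{equation}\label{eq-demazure}
gD_Ig^{-1}=\prod_{a\in I}(1-tx_a)^{|I|-1}\,D_I .
\end{equation}
Now use $\Th_I^\vee\cong\HOM_{R^I}(R,R^I)\ot_{R^I}R\{\ell\}$.
\end{proof}

\subsection{Bott--Samelson bimodules}

\begin{defn}
Put $B_i=L_i\Th_i$ for $1\le i<n$. For a word $u=(i_1,\dots,i_l)$ put
$B_u=B_{i_1}\cdots B_{i_l}$, with $B_\emptyset=R$. The \emph{Hecke category}
$\mc H_n$ is the monoidal $H$-module category with objects $B_u$ and morphism
spaces $\HOM(B_u,B_{u'})$.
\end{defn}

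Without the $H$-action, $\mc H_n$ is the category of Bott--Samelson bimodules.
It is equivalent to the diagrammatic Hecke category of $S_n$ with polynomial
ring $R$ (see \cite{EK,EW}, and \cite{Abe} for arbitrary characteristic). The
two dots of the diagrammatic calculus are the maps
\[
m_i:B_i\to R,\quad 1\ot1\mapsto1,\qquad\qquad
\eta_i:R\to B_i,\quad 1\mapsto x_i\ot1-1\ot x_{i+1}.
\]
From the definitions and \eqref{eq-difference} we get
$gm_ig^{-1}=(1-tx_i)^{-1}m_i$ and $g\eta_ig^{-1}=(1-tx_{i+1})^{-1}\eta_i$. Thus
\begin{equation}\label{eq-EQ}
\partial(x_i)=x_i^2,\qquad \partial(m_i)=x_im_i,\qquad
\partial(\eta_i)=x_{i+1}\eta_i .
\end{equation}
These are the values of the differential of \cite{EQ3} on polynomials and dots.
The dual differential, in which the roles of $x_i$ and $x_{i+1}$ are exchanged,
is carried to this one by $x_a\mapsto x_{n+1-a}$. The next lemma shows that there
is nothing more to compare, so that for $N=p$ our $\mc H_n$ is the $p$-DG
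category of Elias and Qi. The lemma is used for no other purpose.

\begin{lemma}
A derivation of $\mc H_n$ of degree two, satisfying the Leibniz rule for
composition and for tensor products, is determined by its values on polynomials
and dots.
\end{lemma}

\begin{proof}
Let $\delta$ be such a derivation that kills polynomials and dots. The remaining
generators of $\mc H_n$ are the trivalent, four-valent and six-valent vertices
\cite{EK,EW}. Write $R_y$ for $R$ with its right action twisted by $y\in S_n$.
The cokernel of $\eta_i$ is $R_{s_i}\{-1\}$. Hence, if $u$ is a word of length
$l$ with product $y$, a map out of $B_u$ that vanishes after composition with
$\eta$ in each of the $l$ factors comes from a map out of $R_y\{-l\}$.

The merge $\mu:B_iB_i\to B_i$ has degree $-1$, and its composite with $\eta_i$
in either factor is the identity. So $\delta(\mu)$ is given by a central element
of $B_i$ of degree $-1$. The central elements form $\eta_i(R)$, which starts in
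degree $1$, so $\delta(\mu)=0$. Then $\delta$ kills the cap $m_i\mu$. By the
zigzag identity it kills the cup, and hence the other trivalent vertex.

Let $\phi:B_u\to B_{u'}$ be a four-valent or six-valent vertex. It has degree
zero, and $u,u'$ are reduced words of length $l\in\{2,3\}$ for the same
permutation $y$. The composite of $\phi$ with a dot is a combination of diagrams
made of dots and trivalent vertices \cite{EK,EW}. So $\delta(\phi)$ is given by a
map $R_y\to B_{u'}$ of degree $2-l$. But $\HOM(R_y,B_{u'})$ is generated in
degree $l$ \cite{So,Abe}, so $\delta(\phi)=0$.
\end{proof}

\subsection{The Hecke relations}

We call a short exact sequence of bimodules \emph{admissible} if the underlying
sequence of bimodules splits. Admissible sequences give distinguished triangles
by (Q1), and they remain admissible after tensoring with a bimodule on either
side.

\begin{prop}\label{prop-relations}
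\begin{enumerate}
\item $B_iB_i\cong B_i\ot V$ for an $H$-module $V$ of graded dimension
$q^{-1}+q$.
\item $B_iB_j\cong B_jB_i$ if $|i-j|>1$.
\item With $G_i=L_i^2L_{i+1}\Th_{\{i,i+1,i+2\}}$, there are admissible sequences
\begin{gather*}
0\lra G_i\lra B_iB_{i+1}B_i\lra B_i\lra0,\\
0\lra B_{i+1}\lra B_{i+1}B_iB_{i+1}\lra G_i\lra0.
\end{gather*}
\end{enumerate}
\end{prop}

\begin{proof}
We have $B_iB_i=L_i\ot_{R^{s_i}}L_i\ot_{R^{s_i}}R\{-2\}$. The middle factor has
the $R^{s_i}$-basis $v,x_iv$. The $\Bbbk$-span of this basis is $H$-stable,
because $g(v)=v-tx_iv$ and $g(x_iv)=x_iv$. This proves 1. Part 2 holds because
the two factors involve disjoint sets of variables.

For part 3 we take $i=1$ to lighten the notation, and put $I=\{1,2,3\}$. We first
construct an admissible sequence
\begin{equation}\label{eq-untwisted}
0\lra\Th_I\stackrel{\alpha}{\lra}\Th_1\Th_2\Th_1
\stackrel{\beta}{\lra}L_1^{-1}L_2^{-1}\Th_1\lra0 .
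\end{equation}
Up to a grading shift, the middle term is the commutative ring
$P=R\ot_{R^{s_1}}R\ot_{R^{s_2}}R\ot_{R^{s_1}}R$. Set
\[
\alpha(f\ot f')=f\ot1\ot1\ot f',\qquad
\beta(f_1\ot f_2\ot f_3\ot f_4)=f_1D_{\{1,2\}}(f_2f_3)\ot f_4 .
\]
Both maps have degree zero and commute with $g$; for $\beta$ this is
\eqref{eq-demazure}. Also $\beta\alpha=0$. The element
$\xi=1\ot x_3-x_2\ot1$ of $R\ot_{R^{s_2}}R$ is central, so
$\sigma(f\ot f')=f\ot\xi\ot f'$ is a well defined map of underlying bimodules.
It is a section of $\beta$, since $D_{\{1,2\}}(x_3-x_2)=1$.

The image $P_0$ of $\alpha$ is a subring of $P$. The ring $P$ is generated over
$P_0$ by $y=1\ot x_1\ot1\ot1$, which satisfies a monic quadratic equation over
$P_0$. Moreover $\sigma(1\ot1)\in y+P_0$. Hence
$P=P_0+P_0y=P_0+\mathrm{Im}\,\sigma$, and so $P_0=\ker\beta$. As a left
$R$-module $\ker\beta$ has rank $8-2=6$, and $\Th_I$ is free of rank $6$. Thus
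$\alpha$ is injective, which establishes \eqref{eq-untwisted}.

By \eqref{eq-commute},
\[
B_1B_2B_1=L_1\Th_1L_2\Th_2L_1\Th_1\cong L_1^2L_2\,\Th_1\Th_2\Th_1 .
\]
So multiplying \eqref{eq-untwisted} on the left by $L_1^2L_2$ gives the first
sequence in 3.

For the second, exchange $x_1$ and $x_3$ in \eqref{eq-untwisted} and apply
$(-)^\vee$. By Lemma \ref{lemma-dual} we get an admissible sequence
\[
0\lra L_2^2L_3^2\,\Th_2\lra\Th_2^\vee\Th_1^\vee\Th_2^\vee\lra L_I^2\Th_I\lra0 .
\]
Since $L_I$ commutes with $\Th_1$ and $\Th_2$, its middle term is
\[
(L_2L_3\Th_2)(\Th_1L_1L_2)(\Th_2L_2L_3)\cong
L_1L_2^2L_3^2\,\Th_2\Th_1L_2\Th_2\cong L_2L_3^2\,B_2B_1B_2 .
\]
It remains to multiply on the left by $L_2^{-1}L_3^{-2}$.
\end{proof}

\section{Partial traces}

In this section we compute morphism spaces by removing one variable at a time.
At each step the error terms will contain the free module $F$ as a tensor
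factor.

\subsection{Adding and removing a variable}

\begin{defn}
Let $Z$ be an $R_m$-bimodule. Let $Z^+=Z\ot\Bbbk[x_{m+1}]$, an
$R_{m+1}$-bimodule. If $m\ge1$, the \emph{partial trace} of $Z$ is the
$R_{m-1}$-bimodule
\[
\Tr(Z)=\{z\in Z\mid x_mz=zx_m\}.
\]
\end{defn}

The subspace $\Tr(Z)$ is $H$-stable by \eqref{eq-difference}. The functor
$(-)^+$ commutes with products and duals, and it takes $B_i$ to $B_i$. For
$R_{m-1}$-bimodules $X$ and $Y$ we have
\begin{equation}\label{eq-trace}
\HOM(X^+,Z)\cong\HOM(X,\Tr(Z)),\qquad \Tr(X^+ZY^+)\cong X\,\Tr(Z)\,Y.
\end{equation}
The first isomorphism is restriction to $X\ot1$. The second holds when $X$ is
free as a right module and $Y$ is free as a left module, because tensoring with
them then preserves kernels. The two twists cancel on $\Tr(Z)$, so we also have
\begin{equation}\label{eq-conjugate}
\Tr(L_m^{-1}ZL_m)\cong\Tr(Z).
\end{equation}

\begin{lemma}\label{lemma-markov}
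For the $R_m$-bimodules $R_m$ and $B_{m-1}$ we have
$\Tr(R_m)\simeq R_{m-1}$ and $\Tr(B_{m-1})\simeq0$.
\end{lemma}

\begin{proof}
The first claim follows from $\Tr(R_m)=R_{m-1}\ot\Bbbk[x_m]$ and \eqref{eq-F}.

On $B_{m-1}$, let $a,b$ denote left multiplication by $x_{m-1},x_m$, and let $d$
denote right multiplication by $x_m$. Then $(d-a)(d-b)=0$. If $e$ is the
generator $1\ot1$, then $e,(d-a)e$ is a basis of $B_{m-1}$ as a left
$R_m$-module. So the kernel of $d-b$ is $R_m(d-a)e$, on which the left and right
actions of $R_m$ agree. By \eqref{eq-difference},
\[
g((d-a)e)=\frac{1-ta}{(1-td)(1-ta)}\,(d-a)e=\frac{1}{1-tb}\,(d-a)e .
\]
Hence $\Tr(B_{m-1})\cong R_{m-1}\ot F\{1\}\simeq0$.
\end{proof}

\subsection{The sliding lemma}

The bimodule $B_m$ is not invertible. Nevertheless, under a partial trace,
conjugation by $B_m$ behaves up to homotopy like conjugation by the
transposition $s_m$.

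\begin{lemma}\label{lemma-slide}
For every $R_m$-bimodule $Z$, where $m\ge1$, there is an isomorphism of
$R_m$-bimodules
\[
\Tr(\Th_m^\vee Z^+\Th_m)\ \cong\ \Tr(Z)^+\ \oplus\ (ZL_m^{-1})\ot F\{2\}.
\]
Consequently $\Tr(B_m^\vee Z^+B_m)\simeq\Tr(Z)^+$.
\end{lemma}

\begin{proof}
Write $R=R_{m+1}$. The grading shifts in $\Th_m^\vee$ and $\Th_m$ cancel, so we
may replace $\Th_m$ by $\Th=R\ot_{R^{s_m}}R$. Put
$Y=Z^+\Th=Z^+\ot_{R^{s_m}}R$. It carries five commuting operators:
\begin{itemize}
\item $a$ and $a'$, the left and right actions of $x_m$ on the factor $Z$;
\item $b$, the action of $x_{m+1}$ on the factor $Z^+$;
\item $c$ and $d$, the right actions of $x_m$ and $x_{m+1}$ on $Y$.
\end{itemize}
They satisfy
\[
c+d=a'+b,\qquad (d-a')(d-b)=0 .
\]
Since $R$ has the basis $1,x_{m+1}$ over $R^{s_m}$, we have
\[
Y=Z[b]\oplus U_1,\qquad\text{where } U_1=(d-a')Z[b]=(d-a')Y,
\]
and $d-a'$ is injective on $Z[b]$.

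We first identify the partial trace with a subspace of $Y$. An element of
$\Tr(\Th^\vee Y)$ is a left $R$-linear map $\phi:\Th\to Y$ that commutes with
right multiplication by $x_{m+1}$. Under these operations $\Th$ is the cyclic
module $R[d]/((d-x_m)(d-x_{m+1}))$, generated by the invariant element $1\ot1$.
So $\phi\mapsto\phi(1\ot1)$ is an isomorphism of $H$-modules
\[
\Tr(\Th^\vee Y)\ \cong\ U:=\{y\in Y\mid (d-a)(d-b)y=0\}.
\]
The right action of $R_m$ on $U$ is the one inherited from $Y$, and so is the
left action of $x_1,\dots,x_{m-1}$. For the left action of $x_m$, note that
$(x_m\phi)(1\ot1)=\phi(1\ot x_m)$ and
$1\ot x_m=(x_m+x_{m+1})\ot1-1\ot x_{m+1}$. Thus $x_m$ acts on $U$
\begin{equation}\label{eq-actions}
\text{on the left by }a+b-d,\qquad\text{on the right by }c=a'+b-d .
\end{equation}

Next we determine $U$. It contains $U_1$, because $d-b$ kills $U_1$. For
$z\in Z[b]$ we have $(d-a)(d-b)z=(d-b)(a'-a)z$. The component of this element in
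$U_1$ is $(d-a')(a'-a)z$, so it vanishes exactly when $(a'-a)z=0$. Hence, as a
vector space,
\[
U=\Tr(Z)[b]\oplus U_1 .
\]

On $U_1$ we have $d=b$, so the two actions \eqref{eq-actions} become $a$ and
$a'$. By \eqref{eq-difference}, for $z\in Z[b]$,
\[
g((d-a')z)=(d-a')\,\frac{g(z)}{(1-ta')(1-tb)} .
\]
So $U_1$ is an $H$-stable sub-bimodule isomorphic to $(ZL_m^{-1})\ot F\{2\}$,
with $b$ as the variable of $F$.

Finally, consider the map
\[
\psi:\Tr(Z)^+=\Tr(Z)\ot\Bbbk[x_m]\lra U,\qquad z\ot x_m^k\longmapsto c^kz .
\]
It commutes with $g$. The two actions \eqref{eq-actions} differ by $a-a'$, which
kills $c^kz$. So $\psi$ is a map of $R_m$-bimodules. Since $c-b=a'-d$, we have
$c^kz\equiv b^kz$ modulo $U_1$. Therefore $\psi$ is an isomorphism onto a
complement of $U_1$ in $U$, which proves the first statement.

For the second, apply the first to $L_m^{-1}ZL_m$ and use \eqref{eq-F} and
\eqref{eq-conjugate}.
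\end{proof}

\subsection{Coset representatives}

For $1\le j\le m$ consider the $R_m$-bimodule
\[
C^m_j=B_jB_{j+1}\cdots B_{m-1},\qquad C^m_m=R_m .
\]
The corresponding permutations are the minimal representatives of the cosets in
$S_m/S_{m-1}$. For $j\le m$ we have $C^{m+1}_j=(C^m_j)^+B_m$.

\begin{prop}\label{prop-cosets}
Let $X$ and $Y$ be objects of $\mc H_{n-1}$, and let $1\le k\le j\le n$. Then
\[
\HOM(C^n_jX^+,\,C^n_kY^+)\simeq
\begin{cases}
\HOM(X,Y)&\text{if }k=j,\\
0&\text{if }k<j.
\end{cases}
\]
\end{prop}

\begin{proof}
For $j\le m\le n$ put $Z_m=(C^m_j)^\vee C^m_k$. By \eqref{eq-adjoint} and
\eqref{eq-trace}, the left hand side is isomorphic to $\HOM(X,\Tr(Z_n)Y)$. So it
suffices to show that $\Tr(Z_m)\simeq R_{m-1}$ if $k=j$, and $\Tr(Z_m)\simeq0$ if
$k<j$.

We have $Z_{m+1}\cong B_m^\vee Z_m^+B_m$, so Lemma \ref{lemma-slide} gives
$\Tr(Z_{m+1})\simeq\Tr(Z_m)^+$. This reduces us to $m=j$, where $Z_j=C^j_k$. If
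$k=j$, then $\Tr(Z_j)=\Tr(R_j)$. If $k<j$, then
$\Tr(Z_j)\cong C^{j-1}_k\,\Tr(B_{j-1})$ by \eqref{eq-trace}. In both cases Lemma
\ref{lemma-markov} applies.
\end{proof}

\subsection{Examples}

\begin{itemize}
\item Let $n=2$. The spaces $\HOM(R,B_1)=R\eta_1$ and $\HOM(B_1,R)=Rm_1$ both
contain $F$ as a tensor factor. So $R$ and $B_1$ are orthogonal in the homotopy
category, and each generates a copy of $\mc S$.

\item Let $n=3$. Proposition \ref{prop-cosets} shows that
\[
R,\quad B_1,\quad B_2,\quad B_2B_1,\quad B_1B_2,\quad B_1B_2B_1
\]
is exceptional. Here the order matters. The space $\HOM(B_2,B_1)$ is free over
$R$ on $\eta_1m_2$, and $g$ multiplies this generator by $(1-tx_2)^{-2}$. As an
$H$-module it is stably isomorphic to the submodule $xF$ of $F$, hence to
$T^{-1}\Bbbk\not\simeq0$. All these maps factor through $R$, although
$\HOM(B_2,R)\simeq0\simeq\HOM(R,B_1)$. Thus discarding the maps that factor
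through lower terms in the Bruhat order does not compute the corresponding
Verdier quotient.
\end{itemize}

\section{The Grothendieck ring}

In this section we state the main theorem, draw two consequences from it, and
then give its proof.

\subsection{The main theorem}

The Hecke algebra $\mathbf H_n$ is the $\Z[q,q^{-1}]$-algebra with generators
$b_1,\dots,b_{n-1}$ and relations
\begin{gather*}
b_i^2=(q+q^{-1})b_i,\qquad b_ib_j=b_jb_i\quad(|i-j|>1),\\
b_ib_{i+1}b_i-b_i=b_{i+1}b_ib_{i+1}-b_{i+1}.
\end{gather*}
For a word $u$ let $b_u$ be the corresponding product of generators. If we choose
one reduced word for each permutation, the resulting elements $b_u$ form a basis
of $\mathbf H_n$, since they are unitriangular with respect to the standard
basis.

\begin{defn}
For a sequence $\bj=(j_n,\dots,j_1)$ with $1\le j_m\le m$, define an object of
$\mc H_n$ recursively by
\[
E_\bj=C^n_{j_n}\,(E_{(j_{n-1},\dots,j_1)})^+,\qquad E_{(\,)}=R_0=\Bbbk .
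\]
We call the corresponding words \emph{normal}.
\end{defn}

The normal words are those displayed in the introduction. They are reduced, and
each permutation has exactly one of them.

Let $\mc T_n\subset\mc C(R\ot R,H)$ be the hull of all the $B_u$. It is closed
under the tensor product over $R$, which is exact in each variable. So
$K_0(\mc T_n)$ is an $\OO_N$-algebra. Let $\mc D(\mc H_n,H)$ be the derived
category of right hopfological $\mc H_n$-modules, and consider the exact functor
\[
\mathsf Y:\mc T_n\lra\mc D(\mc H_n,H),\qquad M\longmapsto\HOM(-,M).
\]
(For left modules one uses the contravariant functor $M\mapsto\HOM(M,-)$ in the
same way.)

\begin{thm}\label{thm-main}
Let $\Bbbk$ be a field of characteristic $p>0$, let $N>1$ be a power of $p$, and
let $n\ge1$.
\begin{enumerate}
\item The $n!$ bimodules $E_\bj$, in decreasing lexicographic order of $\bj$,
form an exceptional sequence whose hull is $\mc T_n$.
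\item The functor $\mathsf Y$ is an equivalence from $\mc T_n$ onto
$\mc D^c(\mc H_n,H)$.
\item The assignment $b_i\mapsto[B_i]$ defines an isomorphism of
$\OO_N$-algebras
\[
\gamma:\ \OO_N\ot_{\Z[q,q^{-1}]}\mathbf H_n\ \stackrel{\cong}{\lra}\
K_0(\mc T_n)=K_0(\mc D^c(\mc H_n,H)).
\]
\end{enumerate}
\end{thm}

Part 3 for $N=p$ is the conjecture of Elias and Qi for $S_n$. Since the classes
$[B_u]$ span the Grothendieck group, its product is the only $\OO_N$-bilinear one
with $[B_u][B_{u'}]=[B_uB_{u'}]$.

The first consequence is that compactness can be tested on $n!$ objects.

\begin{cor}\label{cor-compact}
A hopfological $\mc H_n$-module $M$ is compact in $\mc D(\mc H_n,H)$ if and only
if every $H$-module $M(E_\bj)$ is stably finite. In particular, every finitely
generated hopfological $\mc H_n$-module is compact.
\end{cor}

\begin{proof}
Morphism spaces in $\mc H_n$ are finitely generated over $R$. By Lemma
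\ref{lemma-stably-finite}, finitely generated modules satisfy the condition. In
particular representable modules do, and by (Q3) so do all compact modules.

Conversely, suppose that $M$ satisfies the condition, and let $E_1,\dots,E_r$ be
the exceptional sequence. Put $M_0=M$. Given $M_{a-1}$ satisfying the condition,
choose a stable isomorphism $V_a\to M_{a-1}(E_a)$ with $V_a$ finite dimensional.
Let $M_a$ be the cone of the induced map $\mathsf Y(E_a)\ot V_a\to M_{a-1}$. It
again satisfies the condition. By exceptionality, $M_a(E_a)\simeq0$ and
$M_a(E_b)\simeq M_{a-1}(E_b)$ for $b<a$. Thus $M_r(E_a)\simeq0$ for all $a$. By
(Q2), (Q3) and the theorem, $M_r$ receives no nonzero map from a compact object,
so $M_r=0$ in the derived category. Hence $M$ is a finite extension of the compact
objects $\mathsf Y(E_a)\ot V_a$.
\end{proof}

For the second consequence we recall two theorems of Soergel, which hold here in
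every characteristic \cite{So,EW,Abe}. A \emph{Soergel bimodule} is a direct
summand of a finite direct sum of shifts of the underlying bimodules of the
$B_u$. First, there is an isomorphism $\mathrm{ch}$ from the split Grothendieck
ring of Soergel bimodules to $\mathbf H_n$ with $\mathrm{ch}(B_u)=b_u$. Second,
$\HOM(B_u,B_{u'})$ is a free left $R$-module of graded rank
$\sum_{y\in S_n}h_{y,u}h_{y,u'}$, where the $h_{y,u}$ are the coefficients of
$b_u$ in the standard basis.

\begin{cor}\label{cor-character}
If the underlying bimodule of $M\in\mc T_n$ is a Soergel bimodule, then
$[M]=\gamma(\mathrm{ch}(M))$. In particular, $[M]$ depends only on the underlying
bimodule.
\end{cor}

\begin{proof}
The exact functor $M\mapsto\Bbbk\ot_R\HOM(E_\bj,M)$ takes $\mc T_n$ to stably
finite modules. It induces an $\OO_N$-linear map $\rho_\bj:K_0(\mc T_n)\to\OO_N$.
For $M$ as in the statement, $\rho_\bj([M])$ is the image of the graded rank of
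$\HOM(E_\bj,M)$. This rank is a linear function of $\mathrm{ch}(M)$. Comparing on
the bimodules $B_u$, we find $\rho_\bj([M])=\rho_\bj(\gamma(\mathrm{ch}(M)))$. By
the rank formula, the matrix $(\rho_\bj([E_\bk]))$ is the product of a
unitriangular matrix and its transpose. So the $\rho_\bj$ separate the elements
of $K_0(\mc T_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\paragraph{Exceptionality.} We show by induction on $n$ that
$\HOM(E_\bj,E_\bk)\simeq\Bbbk$ if $\bj=\bk$, and that $\HOM(E_\bj,E_\bk)\simeq0$
if $\bj>\bk$. This is clear for $n=0$. If $j_n>k_n$, the space is stably zero by
Proposition \ref{prop-cosets}. If $j_n=k_n$, the same proposition identifies it
stably with the corresponding space for $(j_{n-1},\dots,j_1)$ and
$(k_{n-1},\dots,k_1)$.

\paragraph{Generation.} Let $\mc T$ be the hull of the $E_\bj$. We show that
$B_u\in\mc T$ by induction on the length of $u$. Suppose that $u$ and $u'$ differ
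by one braid move. If the move exchanges two distant letters, then
$B_u\cong B_{u'}$. Otherwise, up to exchanging $u$ and $u'$, we have
$B_u=XB_iB_{i+1}B_iY$ and $B_{u'}=XB_{i+1}B_iB_{i+1}Y$. The bimodules $XB_iY$ and
$XB_{i+1}Y$ lie in $\mc T$ by induction. So part 3 of Proposition
\ref{prop-relations} gives
\[
B_u\in\mc T\iff XG_iY\in\mc T\iff B_{u'}\in\mc T .
\]
By the word property of Coxeter groups \cite[Theorem 3.3.1]{BB}, braid moves
transform $u$ either into a normal word or into a word with two equal adjacent
letters. In the first case we are done. In the second we apply part 1 of
Proposition \ref{prop-relations} and the induction hypothesis. Hence
$\mc T=\mc T_n$, which proves part 1 of the theorem.

By Lemma \ref{lemma-exceptional}, it follows that $\mc T_n$ is idempotent
complete and that $K_0(\mc T_n)$ is a free $\OO_N$-module on the classes
$[E_\bj]$.

\paragraph{The compact derived category.} Let $V\in\mc S$. By (Q2), (Q3) and the
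Yoneda lemma, both sides of the map
\[
\Hom_{\mc T_n}(B_u,B_{u'}\ot V)\lra
\Hom_{\mc D(\mc H_n,H)}(\mathsf Y(B_u),\mathsf Y(B_{u'})\ot V)
\]
are identified with $\Hom_{\stab}(\Bbbk,\HOM(B_u,B_{u'})\ot V)$, and the map
becomes the identity. Grading shifts and powers of $T$ are of the form $-\ot V$.
So $\mathsf Y$ is fully faithful on the generators of $\mc T_n$ and all their
shifts, and by the five lemma it is fully faithful on $\mc T_n$. Its essential
image is the strictly full triangulated subcategory generated by the grading
shifts of the representable modules. This image is closed under direct summands,
because $\mc T_n$ is idempotent complete. By (Q3) it equals
$\mc D^c(\mc H_n,H)$, which proves part 2.

\paragraph{The Hecke algebra.} By Proposition \ref{prop-relations}, the classes
$[B_i]$ satisfy the defining relations of $\mathbf H_n$; both sides of the last
relation equal $[G_i]$. So $\gamma$ is a well defined homomorphism of
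$\OO_N$-algebras. It takes the basis of $\OO_N\ot_{\Z[q,q^{-1}]}\mathbf H_n$ given
by the normal words to the basis $\{[E_\bj]\}$ of $K_0(\mc T_n)$. Hence it is an
isomorphism, and the theorem is proved. \hfill$\Box$

\end{document}
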